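\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H^\gamma_\infty}
\newcommand{\hd}{\dim_{\mathrm H}}
\newcommand{\sd}{\dim_{\mathrm S}}
\newcommand{\fs}[1]{\dim_{\mathrm F}^{#1}}
\newcommand{\spt}{\operatorname{supp}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{On higher Fourier moments and the distance set problem}
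\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the pinned distance theorem of Fraser and Pham by using all even moments of the Fourier transform. In particular, if a measure on $\R^d$, $d\ge4$, has Fourier spectrum larger than $d\theta/2+1/(2\theta)+1$ at some $\theta\in(0,1]$, then almost every pinned distance measure has an $L^2$ density. The coefficient of $d$ is optimal for every $\theta$, which was previously known only for $\theta\ge1/2$. When $\theta=1/m$ with $m\ge2$ an integer, the condition improves to $d\theta/2+1/(2\theta)$, and this is the exact $L^2$ threshold for all large $d\equiv m\pmod 2$. For small $\theta$ and large $d$ we also construct compact sets with Fourier spectrum at least $d\theta/2+1/(4\theta)-1$ whose distance sets have Hausdorff dimension less than $1$. This disproves the threshold conjectured by Fraser and Pham, by an unbounded margin.

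\medskip
\noindent\emph{Mathematics Subject Classification 2020}: 28A80, 42B10, 28A78, 11H06.

\noindent\emph{Key words and phrases}: distance sets, Fourier spectrum, additive energy, Veronese map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The threshold problem and summary of results}

For $E,F\subseteq\R^d$ and $x\in\R^d$, put
\[
D(E,F)=\{|y-z|:y\in E,\ z\in F\},\qquad D(E)=D(E,E),\qquad D_x(E)=D(\{x\},E).
\]
Falconer \cite{Fal} showed with lattice examples that $\hd D(E)<1$ can occur whenever $\hd E<d/2$. The conjecture that $\hd E>d/2$ forces $\cL^1(D(E))>0$ for compact $E$ was recently proved by OpenAI \cite{OAI}; see also \cite{BIY}. Below $d/2$, some hypothesis other than size is needed.

Fraser and Pham \cite{FP} showed that the Fourier spectrum $\fs\theta\mu$, recalled below, supplies such a hypothesis. Let $\T_d(\theta)$ be the infimum of those $T$ such that
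\[
\fs\theta\mu>T\quad\Longrightarrow\quad\hd D(\spt\mu)=1
\]
for all compactly supported probability measures $\mu$ on $\R^d$. For $d\ge4$ they proved
\begin{equation}\label{FPthr}
\frac{d\theta}2\le\T_d(\theta)\le
\begin{cases}
\min\{2+d\theta,\sqrt d\},&0\le\theta\le d^{-1/2},\\
(2+d\theta)/(1+2\theta),&d^{-1/2}\le\theta\le1/2,\\
1+d\theta/2,&1/2\le\theta\le1,
\end{cases}
\end{equation}
and they conjectured that $\T_d(\theta)=1+(d/2-1)\theta$. For fixed $\theta\in(0,1/2)$, the gap in \eqref{FPthr} grows linearly with $d$. We improve both sides and make the gap independent of $d$. For $d\ge5$ and $0<\theta\le1/2$, \textbf{Corollary \ref{cor:thr}} gives
\begin{equation}\label{ours}
\min\Big\{d\theta,\ \frac{d\theta}2+\frac1{4\theta}\Big\}-\frac32
\ \le\ \T_d(\theta)\ \le\
\min\Big\{d\theta+2,\ \frac{d\theta}2+\frac1{2\theta}+1\Big\}.
\end{equation}
For example, take $d=1000$ and $\theta=1/10$. Then \eqref{FPthr} gives $50\le\T_d(\theta)\le85$, and the conjectured value is $50.9$. The precise forms of our results give $52.2\le\T_d(\theta)\le55$.

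The upper bound comes from a pinned estimate for two measures, \textbf{Theorem \ref{main}}, which contains the main theorem of \cite{FP}. \textbf{Propositions \ref{ex1} and \ref{ex2}} show that its Hausdorff dimension conclusion and its $L^2$ conclusion are each exactly sharp in a range of cases. The lower bound comes from the construction in \textbf{Theorem \ref{null}}. We do not determine the coefficient of $1/\theta$ in \eqref{ours}; this is discussed in Section \ref{sec:conj}.

\subsection{The Fourier spectrum and previous work}

Write $e(t)=e^{2\pi it}$, $\widehat\mu(\xi)=\int e(-x\cdot\xi)\,d\mu(x)$ and $\ang\xi=(1+|\xi|^2)^{1/2}$. Following Fraser \cite{Fr}, for $\theta\in(0,1]$ set
\[
\fs\theta\mu=\sup\Big\{s\ge0:\int_{\R^d}|\widehat\mu(\xi)|^{2/\theta}|\xi|^{s/\theta-d}\,d\xi<\infty\Big\},
\]
with $\sup\emptyset=0$. For $\theta=0$ the condition on $s$ is that $|\widehat\mu(\xi)|^2|\xi|^s$ be bounded. Thus $\fs0\mu$ is the Fourier dimension and $\fs1\mu=\sd\mu$ is the Sobolev dimension.

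Let $\delta_{x,\mu}$ be the image of $\mu$ under $y\mapsto|x-y|^2$. We use three standard facts about a compactly supported probability measure $\delta$ on $\R$, see \cite[Chapter 5]{Mat}. Its support has Hausdorff dimension at least $\min\{1,\sd\delta\}$. It has an $L^2$ density if $\sd\delta>1$. It has a continuous density if $\sd\delta>2$.

Mattila \cite{Mat87} obtained the threshold $d/2$ for Salem sets, and Fraser \cite{Fr} extended this to a condition on the Fourier spectrum. The closest result to ours is the following. Here and below, a quotient with $\theta_2=0$ in the denominator is read as $+\infty$.

\begin{theorem}[{\cite[Theorem 2.1]{FP}}]\label{FPthm}
Let $\mu_1,\mu_2$ be compactly supported probability measures on $\R^d$, $d\ge2$. Let $u=\fs{\theta_1}\mu_1\le d$, $v=\fs{\theta_2}\mu_2$ and $a=\min\{d/2,v,v/(2\theta_2)\}$. Put $\beta=\theta_1a+(u-d\theta_1)/2$ if $u<d\theta_1$, and $\beta=ua/d$ otherwise. Then, for $\mu_1$-almost all $x$, the set $D_x(\spt\mu_2)$ has Hausdorff dimension at least $\min\{1,\beta\}$, and it has positive Lebesgue measure if $\beta>1$.
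\end{theorem}

Its proof sees $\mu_2$ only through the fourth moment of $\widehat{\mu_2}$, and so loses information when $\theta_2<1/2$. A fourth moment estimate over finite fields appears in \cite{CGKPTZ}, where it is remarked that higher even exponents can be treated similarly.

Like \cite{FP}, we average $|\widehat{\delta_{x,\mu_2}}|^2$ over the pins and interpolate between $L^1$ and $L^2$ bounds. We first raise the average to a high power. That device is classical for bilinear exponential sums, see for instance \cite{KS,BGK}. Our examples combine the Veronese map with Falconer's lattices \cite{Fal} and the orthogonal spheres of \cite[Proposition 3.1]{FP}. Treating one pair of cubes at each stage of a construction is in the spirit of Keleti \cite{Kel}. The control of quadratic exponential sums by symplectic lattices is well established, see \cite{MW,GMO}.

\section{Main results}

We begin with the general estimate and then specialise it.

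\begin{theorem}\label{main}
Let $d\ge2$ and let $\mu_1,\mu_2$ be compactly supported probability measures on $\R^d$. Let $\theta_1,\theta_2\in[0,1]$, and let $u,v$ be real numbers with
\[
0<u\le\fs{\theta_1}\mu_1,\qquad0<v\le\fs{\theta_2}\mu_2.
\]
Let $\ell\ge2$ be an integer. If $\ell$ is odd, assume also that $1/\theta_1$ is an integer and $u\le d\theta_1$. Define
\[
a_\ell=\min\Big\{\frac d\ell,\ v,\ \frac v{\ell\theta_2}\Big\},\qquad
\beta_\ell=\min\Big\{a_\ell,\ \theta_1a_\ell+\frac{u-d\theta_1}\ell\Big\}.
\]
Then, for $\mu_1$-almost all $x$,
\[
\sd\delta_{x,\mu_2}\ge\beta_\ell\qquad\text{and}\qquad\hd D_x(\spt\mu_2)\ge\min\{1,\beta_\ell\}.
\]
For these $x$, if $\beta_\ell>1$ then $\delta_{x,\mu_2}$ has an $L^2$ density and $\cL^1(D_x(\spt\mu_2))>0$. If $\beta_\ell>2$ then $D_x(\spt\mu_2)$ contains an interval.
\end{theorem}

The proof is in Section \ref{sec:main}. The case $\ell=2$ already contains Theorem \ref{FPthm}. Indeed $a_2=a$, and the exponents agree when $u<d\theta_1$. When $d\theta_1\le u\le d$ we have $a\ge ua/d$ and
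\[
\theta_1a+\frac{u-d\theta_1}2-\frac{ua}d=(u-d\theta_1)\Big(\frac12-\frac ad\Big)\ge0.
\]
The main gain comes from taking $\ell$ close to $1/\theta_2$.

\begin{corollary}\label{cor:two}
Let $\mu_1,\mu_2,u,v$ be as in Theorem \ref{main}, with $\theta_1,\theta_2>0$.
\begin{enumerate}
\item If $u/\theta_1+v/\theta_2>d$, then $\hd D_x(\spt\mu_2)>0$ for $\mu_1$-almost all $x$.
\item Suppose that $1/\theta_1$ and $1/\theta_2$ are integers, $\theta_2\le1/2$, $u\le d\theta_1$ and $v\le d\theta_2$. Then the conclusions of Theorem \ref{main} hold with the exponent
\begin{equation}\label{bilin}
\beta=\theta_2u+\theta_1v-d\theta_1\theta_2.
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take an even $\ell\ge1/\theta_2$. Then $\ell a_\ell=\min\{d,v/\theta_2\}>d-u/\theta_1$, so $\beta_\ell>0$. For (2), take $\ell=1/\theta_2$, so that $a_\ell=v$.
\end{proof}

For $\theta_2<1/2$, Theorem \ref{FPthm} reaches the conclusion of (1) only when $u/\theta_1+2v>d$. We next consider a single measure.

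\begin{corollary}\label{cor:one}
Let $d\ge4$ and let $\mu$ be a compactly supported probability measure on $\R^d$. Each of the following conditions implies that, for $\mu$-almost all $x$, the measure $\delta_{x,\mu}$ has an $L^2$ density and $\cL^1(D_x(\spt\mu))>0$:
\begin{enumerate}
\item $0\le\theta\le1/2$ and $\fs\theta\mu>(2+d\theta)/(1+2\theta)$;
\item $0<\theta\le1$ and $\fs\theta\mu>d\theta/2+1/(2\theta)+1$;
\item $\theta=1/m$ for an integer $m\ge2$, and $\fs\theta\mu>d\theta/2+1/(2\theta)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Theorem \ref{main} with $\mu_i=\mu$, $\theta_i=\theta$ and $u=v=s$, where $s\le\fs\theta\mu$ is slightly larger than the stated threshold.

In case (1) we have $s>2$, so $a_2=\min\{d/2,s\}>1$. The second term in $\beta_2$ is $\frac12\min\{s,(1+2\theta)s-d\theta\}>1$.

For the other cases we use the function $\phi(y)=(2+y)/(1+2\theta)-y/2$. When $\theta\le1/2$ it is non-decreasing, $\phi(1/\theta)=1/(2\theta)$, and $\phi(1/\theta+2)<1/(2\theta)+1$.

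In case (2), let $\ell$ be the even integer in $[1/\theta,1/\theta+2)$. If $\ell>d\theta$, then $\theta<1/2$ and $\phi(d\theta)<1/(2\theta)+1$, so (1) applies. If $\ell\le d\theta$, then $\ell<d$ and $s>(d\theta+\ell)/2\ge\ell$. Hence $a_\ell=\min\{d,s/\theta\}/\ell>1$, and the second term in $\beta_\ell$ is $\min\{s,2s-d\theta\}/\ell>1$.

In case (3), if $d\le m^2$ then $\phi(d\theta)\le1/(2\theta)$ and (1) applies. Otherwise we may take $s\le d\theta$, and \eqref{bilin} equals $2\theta s-d\theta^2>1$.
\end{proof}

Part (1) removes the flat branch $\sqrt d$ from \eqref{FPthr}. Our second theorem, proved in Section \ref{sec:null}, shows that a term of order $1/\theta$ is necessary in (2) and (3), even for the weaker conclusion $\hd D(\spt\mu)=1$.

\begin{theorem}\label{null}
Let $n\ge1$ be an integer, $h=n(n+1)/2$, $d\ge h+4$ and $0<b<\lfloor(d+h)/2\rfloor$. There is a compactly supported probability measure $\mu$ on $\R^d$ such that
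\[
\hd D(\spt\mu)<1\qquad\text{and}\qquad\fs\theta\mu\ge b\theta\quad\text{for all }0<\theta\le\frac1{n+1}.
\]
\end{theorem}

\begin{corollary}\label{cor:thr}
The bounds \eqref{ours} hold for $d\ge5$ and $0<\theta\le1/2$. Moreover,
\[
\T_d(\theta)>1+(d/2-1)\theta
\]
if $\theta=1/5$ and $d\ge14$, and also if $0<\theta\le1/6$ and $d\ge1/(2\theta^2)+4$.
\end{corollary}

\begin{proof}
The upper bound follows from Corollary \ref{cor:one}. Let $n\ge1$ be the largest integer with $n+1\le1/\theta$ and $h\le d-4$. Theorem \ref{null} gives $\T_d(\theta)\ge\theta(d+h-1)/2$. By maximality, one of two cases holds. If $n+2>1/\theta$, then $h-1\ge(\theta^{-2}-3\theta^{-1})/2$, so
\[
\T_d(\theta)\ge\frac{d\theta}2+\frac1{4\theta}-\frac34.
\]
If $h+n+1\ge d-3$, then $\T_d(\theta)\ge d\theta-\theta(n+5)/2\ge d\theta-3/2$.

For the last claim it suffices that $h>2/\theta-1$. When $\theta=1/5$ we have $n=4$ and $h=10$. In the other range $n=\lfloor1/\theta\rfloor-1\ge5$, so $h\ge2n+3>2/\theta-1$.
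\end{proof}

In particular $\T_d(\theta)=d\theta+O(1)$ for $0<\theta\le(2d)^{-1/2}$, whereas $\T_d(\theta)=(1+o(1))\,d\theta/2$ as $\theta\sqrt d\to\infty$. So in high dimensions the threshold is not an affine function of $\theta$.

\section{Sharpness examples}\label{sec:ex}

Corollary \ref{cor:two}(1) is sharp for $d\ge4$ and all $\theta_1,\theta_2\in(0,1/2]$. Indeed, the two spheres of \cite[Proposition 3.1]{FP} allow $u/\theta_1+v/\theta_2=d$, and only one distance occurs between them. In this section we test \eqref{bilin} at positive values of $\beta$.

We estimate Fourier spectra through additive energies. For a finite complex measure $\nu$ on a Euclidean space of dimension $p$, an integer $m\ge1$ and $R>0$, put
\begin{equation}\label{energy}
\begin{split}
\E_{m,R}(\nu)&=R^{-p}\int|\widehat\nu(\xi)|^{2m}e^{-\pi|\xi|^2/R^2}\,d\xi\\
&=\int\exp\Big(-\pi R^2\Big|\sum_{i=1}^m(x_i-y_i)\Big|^2\Big)\prod_{i=1}^md\nu(x_i)\,d\overline\nu(y_i).
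\end{split}
\end{equation}
The following properties are immediate from one formula or the other. The first is the Hardy--Littlewood majorant property for even exponents.
\begin{itemize}
\item[(E1)] If $|\nu|\le\nu'$, then $\E_{m,R}(\nu)\le\E_{m,R}(\nu')$.
\item[(E2)] $\E_{m,R}^{1/2m}$ is a norm. It is preserved by isometric embeddings, is multiplicative on product measures, and does not increase under convolution with a probability measure.
\item[(E3)] If $\mu$ is a probability measure and $\E_{m,R}(\mu)\lesssim_\eps R^{-b+\eps}$ for all $R\ge1$ and $\eps>0$, then $\fs\theta\mu\ge b\theta$ for $0<\theta\le1/m$.
\end{itemize}
For (E3), use $|\widehat\mu|^{2/\theta}\le|\widehat\mu|^{2m}$ on each dyadic annulus.

\begin{lemma}\label{sphere}
Let $m,k\ge2$ and $c>0$, and let $\sigma$ be normalised surface measure on $S^{k-1}$. Let $\Pi$ be a finite measure on $\R^p\times[c,\infty)$ with first marginal $\lambda$. Let $\nu$ be the image of $\Pi\otimes\sigma$ under $(X,r,\omega)\mapsto(X,r\omega)\in\R^{p+k}$. Then, for $R\ge1$,
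\[
\E_{m,R}(\nu)\lesssim_{c,k,m}R^{-k}\log(2R)\,\E_{m,R}(\lambda).
\]
\end{lemma}

\begin{proof}
For $\xi\in\R^k$, let $\lambda_\xi$ be the first marginal of $\widehat\sigma(r\xi)\,d\Pi(X,r)$. Then $\widehat\nu(\cdot,\xi)=\widehat{\lambda_\xi}$, and $|\lambda_\xi|\lesssim\ang\xi^{-(k-1)/2}\lambda$ by the decay of $\widehat\sigma$. By (E1),
\[
\E_{m,R}(\nu)\lesssim\E_{m,R}(\lambda)\,R^{-k}\int_{\R^k}\ang\xi^{-m(k-1)}e^{-\pi|\xi|^2/R^2}\,d\xi.
\]
The claim follows since $m(k-1)\ge k$.
\end{proof}

The first example shows that \eqref{bilin} is the best possible Hausdorff dimension bound when $\theta_1=1$ and $u$ is an integer.

\begin{proposition}\label{ex1}
Let $\ell\ge2$ and $1\le u\le d-2$ be integers, let $0<\beta<1$ satisfy $\beta\le u/\ell$, and put $v=\beta+(d-u)/\ell$. There are compactly supported probability measures on $\R^d$ with $\fs1\mu_1\ge u$, $\fs{1/\ell}\mu_2\ge v$, and $\hd D_x(\spt\mu_2)\le\beta$ for all $x\in\spt\mu_1$.
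\end{proposition}

\begin{proof}
Let $\mu_1$ be normalised Lebesgue measure on the unit ball of $\R^u\times\{0\}$. Let $\lambda$ be a probability measure on the unit ball of $\R^u$ with $\fs0\lambda=\hd\spt\lambda=\beta$, see \cite[Chapter 17]{Kah}. Let $\mu_2$ be the image of $\lambda\otimes\sigma$ under $(X,\omega)\mapsto(X,\sqrt{2-|X|^2}\,\omega)$, where $\omega\in S^{d-u-1}$.

Since $\E_{\ell,R}(\lambda)\lesssim_\eps R^{-\ell\beta+\eps}$, Lemma \ref{sphere} and (E3) give $\fs{1/\ell}\mu_2\ge v$. The squared distances from a pin $(x,0)$ are the numbers $|x|^2+2-2x\cdot X$, and these form a Lipschitz image of $\spt\lambda$.
\end{proof}

From now on, $H$ is the space of real symmetric $n\times n$ matrices with inner product $\operatorname{tr}(AB)$, and $h=\dim H=n(n+1)/2$. The Veronese map $q:\R^n\to H$, $q(x)=xx^{T}$, satisfies
\[
q(x)\cdot q(y)=(x\cdot y)^2.
\]

\begin{lemma}\label{wishart}
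Let $B\subset\R^n$ be a bounded Borel set and $m\ge1$. For $R\ge1$ and $\eps>0$,
\[
\E_{m,R}(q_\#(\cL^n|_B))\lesssim R^{-h+\sum_{j=1}^n(j-m)_++\eps}.
\]
\end{lemma}

\begin{proof}
By (E1) we may replace $\cL^n|_B$ by $e^{-\pi|x|^2}dx$. The Fourier transform of the image measure at $A\in H$ then has modulus $\prod_j(1+4t_j^2)^{-1/4}$, where the $t_j$ are the eigenvalues of $A$. In eigenvalue coordinates, Lebesgue measure on $H$ has density proportional to $\prod_{i<j}|t_i-t_j|$. This is $\lesssim\prod_j|t_j|^{j-1}$ when $|t_1|\le\dots\le|t_n|$. So the energy is at most a constant times
\[
R^{-h}\prod_{j=1}^n\int_\R\ang t^{j-1-m}e^{-\pi t^2/R^2}\,dt.\qedhere
\]
\end{proof}

The second example shows that the condition $\beta>1$ for an $L^2$ density cannot be relaxed.

\begin{proposition}\label{ex2}
Let $m_1,m_2\ge2$ be integers, $\theta_i=1/m_i$, and $d\ge\binom{m_1+m_2}2+4$. There are $\mu_1,\mu_2,u,v$ as in Corollary \ref{cor:two}(2) such that \eqref{bilin} equals $1$ and, for $\mu_1$-almost all $x$, the measure $\delta_{x,\mu_2}$ has no $L^2$ density.

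Moreover, let $\theta=1/m$ with $m\ge2$ an integer, and let $d\ge2m^2-m+4$ satisfy $d\equiv m\pmod2$. There is a compactly supported probability measure $\mu$ with
\[
\fs\theta\mu\ge\frac{d\theta}2+\frac1{2\theta}
\]
such that, for $\mu$-almost all $x$, the measure $\delta_{x,\mu}$ has no $L^2$ density.
\end{proposition}

\begin{proof}
Take $n=m_1+m_2-1$, so that $h=\binom{m_1}2+\binom{m_2}2+m_1m_2$. Write $\R^d=H\times\R^{k_1}\times\R^{k_2}$ with $k_1,k_2\ge2$. Let $x,y$ be uniform in the unit ball of $\R^n$ and let $\omega_i$ be uniform in $S^{k_i-1}$, all independent. Let $\mu_1,\mu_2$ be the laws of
\[
P=\big(q(x),\sqrt{2-|x|^4}\,\omega_1,0\big),\qquad Q=\big(q(y),0,\sqrt{2-|y|^4}\,\omega_2\big).
\]
By Lemmas \ref{sphere} and \ref{wishart} and (E3), we may take
\[
m_1u=h+k_1-\binom{m_2}2,\qquad m_2v=h+k_2-\binom{m_1}2.
\]
Then $m_1u+m_2v=d+m_1m_2$, which says that \eqref{bilin} equals $1$.

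On the other hand, $|P-Q|^2=4-2(x\cdot y)^2$. For fixed $x\ne0$, the density of $x\cdot y$ is bounded below near $0$. Hence the density of $(x\cdot y)^2$ is $\gtrsim t^{-1/2}$ for small $t>0$, and is not in $L^2$.

For the second claim take $m_1=m_2=m$. Then $h=2m^2-m\equiv d\pmod2$, so we can choose $k_1=k_2$. This gives $u=v=(d+m^2)/(2m)$, and $\mu=(\mu_1+\mu_2)/2$ has the required properties.
\end{proof}

\section{Conjectures}\label{sec:conj}

Corollary \ref{cor:one}(3) and Proposition \ref{ex2} identify the $L^2$ threshold at $\theta=1/m$ exactly, for large $d\equiv m\pmod2$. At $\theta=1/2$ it equals $d/4+1$ for all even $d\ge10$. So the value $\T_d(1/2)=d/4+1/2$ proposed in \cite{FP}, which we neither prove nor disprove, cannot be reached by bounding the $L^2$ norms of the measures $\delta_{x,\mu}$.

For distance sets, \eqref{ours} leaves the coefficient of $1/\theta$ between $1/4$ and $1/2$. Both values come from the Veronese map. Proposition \ref{ex2} uses a smooth measure on $\R^n$ with $n\approx2/\theta$, and its distance measures are singular only at one point. To make the distance set small we restrict $x$ and $y$ to a lattice. This halves the dimension of the parameter set and leads to $n\approx1/\theta$. We expect this loss to be unavoidable, but we have no proof.

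\begin{conjecture}
Uniformly in $d\ge2$ and $\theta\in(0,1]$,
\[
\T_d(\theta)=\min\Big\{d\theta,\ \frac{d\theta}2+\frac1{4\theta}\Big\}+O(1).
\]
\end{conjecture}

By \eqref{FPthr} and \eqref{ours}, this holds when $\theta\le(2d)^{-1/2}$ and when $\theta$ is bounded away from $0$.

\section{Proof of Theorem \ref{main}}\label{sec:main}

Let $\rho$ run over $1,2,4,\dots$. Put $S_1=\{|\xi|\le1\}$ and $S_\rho=\{\rho/2<|\xi|\le\rho\}$ for $\rho\ge2$. We first turn the hypotheses into moment bounds.

\begin{lemma}\label{moments}
Let $\mu$ be a probability measure on $\R^d$, let $\theta\in[0,1]$, and let $0<w<s\le\fs\theta\mu$.
\begin{enumerate}
\item $\|\widehat\mu\|_{L^{2/\theta}(S_\rho)}\lesssim\rho^{(d\theta-w)/2}$.
\item If $m\ge1$ is an integer and $0<b<\min\{d,ms,s/\theta\}$, then for $R\ge1$
\[
\int_{|\xi|\le R}|\widehat\mu|^{2m}\,d\xi\lesssim R^{d-b}\qquad\text{and}\qquad\E_{m,R}(\mu)\lesssim R^{-b}.
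\]
\item If $1/\theta$ is an integer and $s\le d\theta$, then (1) holds for $f\mu$ in place of $\mu$, uniformly over Borel functions $f$ with $|f|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the definition of $\fs\theta\mu$.

For (2), consider the average of $|\widehat\mu|^{2m}$ over $S_\rho$. If $m\theta\le1$, it is $\lesssim\rho^{-mw}$ by (1) and H\"older's inequality. If $m\theta>1$, it is $\lesssim\rho^{-w/\theta}$ because $|\widehat\mu|\le1$. Take $w$ close to $s$ and sum over $\rho$, using $b<d$.

For (3), apply (2) with $m=1/\theta$ and $b=mw$. By (E1),
\[
\int_{S_\rho}|\widehat{f\mu}|^{2m}\lesssim\rho^d\,\E_{m,\rho}(f\mu)\le\rho^d\,\E_{m,\rho}(\mu)\lesssim\rho^{d-mw}.\qedhere
\]
\end{proof}

Define
\[
A(\tau)=\int|\widehat{\delta_{x,\mu_2}}(\tau)|^2\,d\mu_1(x).
\]
For $1\le j\le\ell$, put $\epsilon_j=(-1)^j$ if $\ell$ is even and $\epsilon_j=1$ if $\ell$ is odd. Let $\eta$ be the law of $\sum_j\epsilon_jy_j$, where the $y_j$ are independent with law $\mu_2$. Then $|\widehat\eta|=|\widehat{\mu_2}|^\ell$.

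\begin{lemma}\label{amplify}
For each $\tau\in\R$ there is a Borel function $f$ with $|f|=1$, equal to $1$ if $\ell$ is even, such that
\[
A(\tau)^{\ell/2}\le\int|\widehat{f\mu_1}(-2\tau z)|\,d\eta(z).
\]
\end{lemma}

\begin{proof}
Expanding $|x-y|^2$ gives $|\widehat{\delta_{x,\mu_2}}(\tau)|=|G(x)|$, where
\[
G(x)=\int e(2\tau x\cdot y-\tau|y|^2)\,d\mu_2(y).
\]
Since $\ell\ge2$, we have $A(\tau)^{\ell/2}\le\int|G|^\ell\,d\mu_1$. Write $|G|^\ell=G^{\ell/2}\overline G^{\ell/2}$ if $\ell$ is even, and $|G|^\ell=fG^\ell$ if $\ell$ is odd. In both cases Fubini's theorem gives
\[
\int|G|^\ell\,d\mu_1=\int e\Big(-\tau\sum_j\epsilon_j|y_j|^2\Big)\,\widehat{f\mu_1}\Big(-2\tau\sum_j\epsilon_jy_j\Big)\prod_jd\mu_2(y_j).
\]
Now take absolute values.
\end{proof}

\begin{proposition}\label{decay}
Under the hypotheses of Theorem \ref{main}, let $0<w<u$ and $0<b<\ell a_\ell$. For $\tau\ge2$,
\[
A(\tau)\lesssim\tau^{-\min\{b,\ \theta_1b+w-d\theta_1\}/\ell}\log\tau.
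\]
\end{proposition}

\begin{proof}
Let $f$ be as in Lemma \ref{amplify}. Put $F=|\widehat{f\mu_1}|$ and $K(\xi)=\ang\xi^{-2d}$. If $\chi\in C_c^\infty(\R^d)$ equals $1$ on $\spt\mu_1$, then $\widehat{f\mu_1}=\widehat{f\mu_1}*\widehat\chi$, so $F\lesssim F*K$. Therefore
\begin{equation}\label{FW}
A(\tau)^{\ell/2}\lesssim\int FW\,d\xi,\qquad\text{where }W(\xi)=\int K(\xi+2\tau z)\,d\eta(z).
\end{equation}
We claim that
\begin{equation}\label{Wbounds}
\|W\|_2\lesssim\tau^{-b/2},\qquad\|W\|_{L^1(S_\rho)}\lesssim(\rho/\tau)^{b/2}.
\end{equation}

All derivatives of $K$ are integrable, so $\widehat K$ is bounded and rapidly decreasing. By Plancherel's theorem and Lemma \ref{moments}(2),
\[
\|W\|_2^2=\int|\widehat K(x)|^2|\widehat{\mu_2}(2\tau x)|^{2\ell}\,dx\lesssim\sum_{j\ge0}2^{-2jd}\tau^{-d}(2^j\tau)^{d-b}\lesssim\tau^{-b}.
\]
Next, majorise the indicator of a ball by a Gaussian and apply the Cauchy--Schwarz inequality. For all $z\in\R^d$ and $0<r\le1$ this gives
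\[
\eta(B(z,r))\lesssim r^d\int|\widehat\eta(\xi)|e^{-\pi r^2|\xi|^2}\,d\xi\le\E_{\ell,1/r}(\mu_2)^{1/2}\lesssim r^{b/2}.
\]
The bound $\eta(B(z,r))\lesssim r^{b/2}$ is trivial for $r>1$. Since $\|W\|_{L^1(S_\rho)}\le\|K\|_1\sup_z\eta(B(z,\rho/\tau))$, we obtain \eqref{Wbounds}.

As $\eta$ has compact support, $W\lesssim K$ on $\{|\xi|\ge C\tau\}$ for some constant $C$. This region contributes $O(\tau^{-d})$ to the integral in \eqref{FW}. For $\rho\lesssim\tau$, apply H\"older's inequality to $F\cdot W^{1-\theta_1}\cdot W^{\theta_1}$. Using Lemma \ref{moments}(1) for even $\ell$ and Lemma \ref{moments}(3) for odd $\ell$,
\begin{align*}
\int_{S_\rho}FW&\le\|F\|_{L^{2/\theta_1}(S_\rho)}\|W\|_{L^1(S_\rho)}^{1-\theta_1}\|W\|_2^{\theta_1}\\
&\lesssim\rho^{(d\theta_1-w)/2}(\rho/\tau)^{(1-\theta_1)b/2}\tau^{-\theta_1b/2}.
\end{align*}
The last expression is monotone in $\rho$. It equals $\tau^{-b/2}$ at $\rho=1$ and $\tau^{-(\theta_1b+w-d\theta_1)/2}$ at $\rho=\tau$. Sum over the $O(\log\tau)$ values of $\rho$ and raise to the power $2/\ell$.
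\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\beta_\ell>0$. Let $0<s<\beta_\ell$, and choose $w,b$ in Proposition \ref{decay} with $\min\{b,\theta_1b+w-d\theta_1\}>\ell s$. Since $A$ is even and bounded,
\[
\iint|\widehat{\delta_{x,\mu_2}}(\tau)|^2|\tau|^{s-1}\,d\tau\,d\mu_1(x)=\int A(\tau)|\tau|^{s-1}\,d\tau<\infty.
\]
So $\sd\delta_{x,\mu_2}\ge s$ for $\mu_1$-almost all $x$. Let $s$ increase to $\beta_\ell$ along a sequence. The remaining claims follow from the facts on Sobolev dimension recalled in the introduction, because $t\mapsto\sqrt t$ is a diffeomorphism of $(0,\infty)$.
\end{proof}

\section{Proof of Theorem \ref{null}}\label{sec:null}

Throughout this section $m=n+1$ and $\E_R=\E_{m,R}$. Implicit constants may depend on $n$ and $d$.

If $x,y$ lie in a bounded part of $N^{-1}\Z^n$, then $q(x)\cdot q(y)=(x\cdot y)^2$ takes only $O(N^2)$ values. We first show that the image under $q$ of a thickened lattice nevertheless has almost minimal energy. We then use this to perturb any two bounded densities so that few distances occur between their supports. Finally we iterate over pairs of disjoint cubes.

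\subsection{A mean value estimate}

Equip $\R^{2n}$ with the standard symplectic form $\Omega(z,z')=Jz\cdot z'$. A subspace is \emph{isotropic} if $\Omega$ vanishes on it, and \emph{Lagrangian} if it is isotropic of dimension $n$. Let $\mathcal G$ be the set of Lagrangian subspaces spanned by integer vectors. The covolume of a discrete subgroup is taken in its linear span, and $\covol\{0\}=1$.

We use the classical convergence theorem for the Siegel Eisenstein series \cite{Braun} (see also \cite{Maass}), in the form
\begin{equation}\label{eis}
\sum_{L\in\mathcal G}\covol(L\cap\Z^{2n})^{-s}<\infty\qquad\text{for real }s>n+1.
\end{equation}
It is usually stated for $\sum|\det(iP+Q)|^{-s}$, summed over coprime symmetric pairs $(P,Q)$ of integer $n\times n$ matrices modulo $\mathrm{GL}_n(\Z)$. The rows of such a matrix $(P\ Q)$ form a basis of $L\cap\Z^{2n}$ for some $L\in\mathcal G$, and the covolume is $\det(PP^T+QQ^T)^{1/2}=|\det(iP+Q)|$.

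\begin{lemma}\label{count}
Let $g\in\mathrm{Sp}(2n,\R)$ and $C\ge1$. There is $L\in\mathcal G$ such that
\[
\#\{z\in\Z^{2n}:|gz|\le C\}\lesssim_C\covol\big(g(L\cap\Z^{2n})\big)^{-1}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda=g\Z^{2n}$ and $\Lambda_0=\Lambda\cap B(0,1/2)$. Covering $B(0,C)$ by balls of radius $1/4$ and taking differences shows that the left side is $\lesssim_C\#\Lambda_0$. The form $\Omega$ is integer valued on $\Lambda$, so the span $V$ of $\Lambda_0$ is isotropic. The lattice $\Lambda\cap V$ has a fundamental domain in $V\cap B(0,n)$. Comparing volumes gives $\#\Lambda_0\lesssim\covol(\Lambda\cap V)^{-1}$.

It remains to enlarge $V$ to a Lagrangian subspace while increasing the covolume by at most a bounded factor. Suppose $\dim V<n$, and let $V'=(JV)^\perp\supsetneq V$. The lattice $\Lambda$ has covolume $1$ and dual lattice $J\Lambda$, so
\[
\covol(\Lambda\cap V')=\covol(J\Lambda\cap JV)=\covol(\Lambda\cap V).
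\]
Thus the orthogonal projection of $\Lambda\cap V'$ to $V'\cap V^\perp$ has covolume $1$. Minkowski's theorem gives $z\in\Lambda\cap V'$ with $0<\dist(z,V)\lesssim1$. Then $V+\R z$ is isotropic and $\covol(\Lambda\cap(V+\R z))\lesssim\covol(\Lambda\cap V)$. Repeat this at most $n$ times.
\end{proof}

For an integer $N\ge2$ and $C\ge1$, let
\[
\Gamma_{N,C}=\{x\in\R^n:|x|\le C,\ \dist(x,N^{-1}\Z^n)\le CN^{-2}\},\qquad\lambda_{N,C}=N^n\cL^n|_{\Gamma_{N,C}}.
\]
The mass of $\lambda_{N,C}$ is $O_C(1)$.

\begin{proposition}\label{mean}
For all $R\ge1$ and $\eps>0$, we have $\E_R(q_\#\lambda_{N,C})\lesssim_{C,\eps}N^\eps R^{-h}$.
\end{proposition}

\begin{proof}
\emph{Step 1: differencing.} Choose a Schwartz function $\phi\ge0$ with $\phi\ge1$ on $B(0,2C)$ and $\widehat\phi$ compactly supported. Set
\[
\psi(z)=N^n\phi(z)\sum_{a\in\Z^n}\phi(N^2z-Na),\qquad\text{so that}\qquad\widehat\psi(\xi)=\sum_{a\in\Z^n}\widehat\phi(a/N)\,\widehat\phi(\xi-Na).
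\]
Then $\lambda_{N,2C}\le\psi\,dz$. Also $|\widehat\psi(\xi)|\lesssim\mathbf 1_\Gamma(\xi/N^2)$, where $\Gamma=\Gamma_{N,C'}$ for some $C'\ge2C$ depending only on $C$ and $n$.

In the second formula of \eqref{energy}, substitute $p_i=x_i-y_i$ and $z_i=x_i+y_i$, where $x_i,y_i\in\Gamma_{N,C}$. Both new variables lie in $\Gamma_{N,2C}$, and $A\cdot(q(x_i)-q(y_i))=Ap_i\cdot z_i$ for $A\in H$. The integrand is positive, so we may majorise the distribution of $(p_i,z_i)$ by $\lambda_{N,C'}\otimes\psi\,dz$. Expanding the Gaussian as a Fourier integral gives
\[
\E_R(q_\#\lambda_{N,C})\lesssim R^{-h}\int_H\Big(\int|\widehat\psi(Ap)|\,d\lambda_{N,C'}(p)\Big)^m\,dA.
\]
Put $A=N^2S$ and $p=y/N$. Since $2h=nm$, we obtain
\begin{equation}\label{weyl}
\E_R(q_\#\lambda_{N,C})\lesssim R^{-h}\int_H\big(N^n\cL^n\{y\in N\Gamma:Sy\in N\Gamma\}\big)^m\,dS.
\end{equation}

\emph{Step 2: reduction to lattice points.} The graph $L_S=\{(y,Sy):y\in\R^n\}$ is Lagrangian. Let $g_S$ be the symplectic map which multiplies by $1/N$ on $L_S$ and by $N$ on $L_S^\perp$. If $y,Sy\in N\Gamma$, then $(y,Sy)$ is within $O(1/N)$ of a point $z\in\Z^{2n}$ with $|z|\lesssim N$. Such a point satisfies $|g_Sz|\le C''$ for a constant $C''$. Let $\mathcal N(S)$ be the number of $z\in\Z^{2n}$ with $|g_Sz|\le C''$.

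Each $z$ accounts for a set of $y$ of measure $\lesssim N^{-n}\det(I+S^2)^{-1/2}$. Hence the integral in \eqref{weyl} is at most a constant times
\[
\int_H\mathcal N(S)^m\,d\varpi(S),\qquad\text{where }d\varpi(S)=\det(I+S^2)^{-m/2}\,dS.
\]
The measure $\varpi$ is finite, as one sees in the eigenvalue coordinates of Lemma \ref{wishart}.

\emph{Step 3: an invariant average.} For a Lagrangian subspace $L$, let $\Delta(S,L)$ be the factor by which $g_S$ multiplies $n$-dimensional volume on $L$. We claim that
\begin{equation}\label{inv}
\int_H\Delta(S,L)^{-m}\,d\varpi(S)=\varpi(H).
\end{equation}
The group $\mathrm U(n)$ of orthogonal symplectic maps acts transitively on Lagrangian subspaces. Fix $\kappa\in\mathrm U(n)$. For almost every $S$ we can write $\kappa(y,Sy)=(My,S'My)$, with $M$ invertible and $S'\in H$. Orthogonality gives $M^T(I+S'^2)M=I+S^2$. For two such matrices $S_1,S_2$, preservation of $\Omega$ gives $M_1^T(S_2'-S_1')M_2=S_2-S_1$. So $S\mapsto S'$ has derivative $B\mapsto M^{-T}BM^{-1}$ and Jacobian $|\det M|^{-m}$. These two facts show that $S\mapsto S'$ preserves $\varpi$.

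Since $\Delta(S',\kappa L)=\Delta(S,L)$, it suffices to prove \eqref{inv} for $L=\R^n\times\{0\}$. Diagonalising $S$ gives
\[
\Delta(S,L)^2=\frac{\det(N^{-2}I+N^2S^2)}{\det(I+S^2)}.
\]
The integral in \eqref{inv} is therefore $N^{nm}\int_H\det(I+N^4S^2)^{-m/2}\,dS=\varpi(H)$.

\emph{Step 4: summation.} Let $s>m$. Since $\Delta\ge N^{-n}$, Lemma \ref{count}, \eqref{inv} and \eqref{eis} give
\[
\int\mathcal N^s\,d\varpi\lesssim\sum_{L\in\mathcal G}\covol(L\cap\Z^{2n})^{-s}\int\Delta(S,L)^{-s}\,d\varpi(S)\lesssim_sN^{n(s-m)}.
\]
As $\mathcal N\ge1$, we have $\mathcal N^m\le\mathcal N^s$. Take $s=m+\eps/n$.
\end{proof}

\subsection{Perturbing a pair of measures}

Write $\R^d=H\times\R^k\times\R^{k'}$, where $k=\lfloor(d-h)/2\rfloor\ge2$ and $k'\ge k$. Put $b_*=h+k=\lfloor(d+h)/2\rfloor$, and fix
\[
\zeta=\frac{b_*-b}{4mn},\qquad\frac2{2+\zeta}<\gamma<1.
\]
For $s>0$, define the norm $\|\nu\|_s=\sup_{R\ge1}(R^s\E_R(\nu))^{1/2m}$. Apart from differences inside this norm, all measures below are positive, finite and compactly supported.

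We say that $\nu'$ is \emph{$\eps$-close} to $\nu$ if $\|\nu'-\nu\|_b<\eps$ and $\spt\nu'$ lies in the $\eps$-neighbourhood of $\spt\nu$. Let $D^2(E,F)=\{t^2:t\in D(E,F)\}$, let $\cH$ be $\gamma$-dimensional Hausdorff content, and write
\[
\mathcal C(\nu_1,\nu_2)=\cH\big(D^2(\spt\nu_1,\spt\nu_2)\big).
\]
Covers may be taken to be open. So, by compactness, a strict upper bound for $\mathcal C(\nu_1,\nu_2)$ persists when the supports are replaced by sufficiently small neighbourhoods.

\begin{lemma}\label{compact}
Suppose that the measures $\nu_j$ are supported in a fixed ball and converge weakly to $\nu$, and that $\sup_j\|\nu_j\|_s<\infty$ for some $s>b$. Then $\|\nu_j-\nu\|_b\to0$.
\end{lemma}

\begin{proof}
Each $\E_R$ is weakly continuous, so $\|\nu\|_s<\infty$. For $R\ge R_0$ we thus have $R^b\E_R(\nu_j-\nu)\lesssim R_0^{b-s}$, uniformly in $j$. For $1\le R\le R_0$ this quantity is at most $R_0^b\int|\widehat{\nu_j}-\widehat\nu|^{2m}e^{-\pi|\xi|^2/R_0^2}\,d\xi$, which tends to $0$ by dominated convergence.
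\end{proof}

A \emph{measure of the first kind} is the image of a bounded, compactly supported density on $\R^n\times\R^k$ under a map
\[
\Phi(x,z)=(X_0+q(x),\,z,\,z_0').
\]
A \emph{measure of the second kind} is the image of such a density on $\R^n\times\R^{k'}$ under a map
\[
\Psi(y,z')=(Y_0+q(y),\,z_0,\,z').
\]
Here $X_0,Y_0,z_0,z_0'$ are arbitrary, so both classes are translation invariant. By (E1), (E2) and Lemma \ref{wishart}, measures of either kind have $\|\nu\|_s<\infty$ for all $s<b_*$.

\begin{lemma}\label{leaf}
Let $\nu_1,\nu_2$ be of the first and second kind respectively, and let $\eps>0$. There are measures $\nu_1',\nu_2'$ of the same kinds, $\eps$-close to $\nu_1,\nu_2$, with $\mathcal C(\nu_1',\nu_2')<\eps$.
\end{lemma}

\begin{proof}
Put $\alpha(x)=|X_0-Y_0+q(x)|^2$ and $\alpha'(y)=|y|^4-2(X_0-Y_0)\cdot q(y)$. Then
\begin{equation}\label{distance}
|\Phi(x,z)-\Psi(y,z')|^2=t+t'-2(x\cdot y)^2,
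\end{equation}
where $t=\alpha(x)+|z-z_0|^2$ and $t'=\alpha'(y)+|z'-z_0'|^2$. We describe the modification of $\nu_1$. The measure $\nu_2$ is modified in the same way, using $(y,t')$.

By (E1) and Lemma \ref{compact}, we may assume that the density vanishes where $|z-z_0|<c$, for some $c>0$. Use the coordinates $(x,t,\omega)$ given by $z=z_0+\sqrt{t-\alpha(x)}\,\omega$. On compact subsets of $\{t>\alpha(x)\}$, the measures $dx\,dz$ and $dx\,dt\,d\sigma(\omega)$ are comparable. So our measure is bounded by a multiple of $\cL^n|_Q\otimes\cL^1|_I\otimes\sigma$, where $I=[-C,C)$ and $Q=I^n$ for some integer $C$.

Let $N$ be a large integer, $M=\lceil\log N\rceil$ and $r=N^{-2-\zeta}$. In the variable $x$, contract each cube $a/N+[0,1/N)^n$, $a\in\Z^n$, homothetically onto $a/N+[0,r)^n$. In the variable $t$, contract each interval $j/M+[0,1/M)$, $j\in\Z$, onto $j/M+[0,r)$. Keep $\omega$ fixed, and let $\nu_{1,N}$ be the resulting measure on $\R^d$.

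The displacement of points tends to $0$ uniformly as $N\to\infty$. Hence, for large $N$, the new parameters satisfy $t-\alpha(x)\ge c^2/2$, the measure $\nu_{1,N}$ is of the first kind, and its support lies in the $\eps$-neighbourhood of $\spt\nu_1$. Also $\nu_{1,N}\to\nu_1$ weakly.

We now bound the energies uniformly in $N$. Let $\lambda_N'$ be the image of $\cL^n|_Q$ under the contraction in $x$. By (E1) and Lemma \ref{sphere},
\[
\E_R(\nu_{1,N})\lesssim R^{-k}\log(2R)\,\E_R(q_\#\lambda_N').
\]
Let $\eps'>0$. Suppose first that $2\le R\le N$. The contraction changes $\sum_i(q(x_i)-q(y_i))$ by $O(1/R)$, so \eqref{energy} and Lemma \ref{wishart} give
\[
\E_R(q_\#\lambda_N')\lesssim\E_{R/2}(q_\#(\cL^n|_Q))\lesssim R^{-h+\eps'}.
\]
The range $1\le R\le2$ is trivial. Suppose next that $R>N$. We have $\lambda_N'\le N^{n\zeta}\lambda_{N,C'}$ for a fixed $C'$, so Proposition \ref{mean} gives
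\[
\E_R(q_\#\lambda_N')\lesssim N^{2mn\zeta+\eps'}R^{-h}\le R^{-h+2mn\zeta+\eps'}.
\]
Thus $\sup_N\|\nu_{1,N}\|_s<\infty$ for all $s<b_*-2mn\zeta=(b+b_*)/2$. By Lemma \ref{compact}, $\nu_{1,N}$ is $\eps$-close to $\nu_1$ for large $N$. The same holds for $\nu_{2,N}$ and $\nu_2$.

On the new supports, $t+t'$ is within $O(r)$ of $M^{-1}\Z$ and $x\cdot y$ is within $O(r)$ of $N^{-2}\Z$. Both quantities are bounded. By \eqref{distance}, the squared distances are covered by $O(MN^2)$ intervals of length $O(r)$. Therefore
\[
\mathcal C(\nu_{1,N},\nu_{2,N})\lesssim N^{2-(2+\zeta)\gamma}\log N\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proposition}\label{step}
Let $\nu_1,\nu_2$ have bounded densities on $\R^d$, and let $\eps>0$. There are measures $\nu_1',\nu_2'$ with bounded densities, $\eps$-close to $\nu_1,\nu_2$, such that $\mathcal C(\nu_1',\nu_2')<\eps$.
\end{proposition}

\begin{proof}
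Fix $s\in(b,b_*)$. By Plancherel's theorem, $\|\nu_i\|_s<\infty$. We make three perturbations, each $\eps/3$-close.

First, let $\tau$ be a probability measure of the first kind supported in a small ball about $0$. Since $\|\nu_1*\tau\|_s\le\|\nu_1\|_s$, Lemma \ref{compact} shows that $\nu_1*\tau$ is $\eps/6$-close to $\nu_1$ if the ball is small enough. Fix such a $\tau$, and take finitely supported measures $\pi_j$ on $\spt\nu_1$ converging weakly to $\nu_1$. Since $\|\pi_j*\tau\|_s\le\pi_j(\R^d)\|\tau\|_s$, the same lemma shows that $\pi_j*\tau$ is $\eps/6$-close to $\nu_1*\tau$ for large $j$. So we may replace $\nu_1$ by a finite sum $\sum_{i=1}^{p}\nu_{1,i}$ of measures of the first kind. Likewise we replace $\nu_2$ by a finite sum $\sum_{j=1}^{p'}\nu_{2,j}$ of measures of the second kind.

Second, go through the $pp'$ pairs $(i,j)$ in turn. Apply Lemma \ref{leaf} to the current measures $\nu_{1,i},\nu_{2,j}$ to obtain $\mathcal C(\nu_{1,i},\nu_{2,j})<\eps/(pp')$. The lemma returns one measure of each kind, so the number of pairs does not change. At each application, choose the tolerance below $\eps/(3pp')$ and so small that the bounds for earlier pairs persist. By subadditivity of $\cH$, the two resulting sums have $\mathcal C<\eps$.

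Third, convolve both sums with normalised Lebesgue measure on a small ball about $0$. This produces bounded densities and does not increase $\|\cdot\|_s$. If the ball is small enough, the perturbation is $\eps/3$-close by Lemma \ref{compact}, and the bound on $\mathcal C$ persists.
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem \ref{null}]
Let $(Q_j,Q_j')_{j\ge1}$ list all pairs of disjoint closed dyadic cubes in $\R^d$, with each pair occurring infinitely often. Let $\mu_0$ be Lebesgue measure on the unit cube, $r_0=1$, and $c_0=\E_1(\mu_0)^{1/2m}\in(0,1]$. We construct measures $\mu_j$ with bounded densities, and radii $r_j>0$. Write $K_j$ for the closed $r_j$-neighbourhood of $\spt\mu_j$. The construction will satisfy
\begin{equation}\label{induct}
\|\mu_j-\mu_{j-1}\|_b\le2^{-j-1}c_0,\qquad K_j\subseteq K_{j-1},\qquad\cH\big(D^2(K_j\cap Q_j,K_j\cap Q_j')\big)<2^{-j}.
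\end{equation}

Suppose that $\mu_{j-1}$ and $r_{j-1}$ are given. Choose $\varrho>0$ so that the $3\varrho$-neighbourhoods $U,U'$ of $Q_j,Q_j'$ are disjoint. Apply Proposition \ref{step} to $\mu_{j-1}|_U$ and $\mu_{j-1}|_{U'}$ with $\eps<\min\{\varrho,r_{j-1}/2,2^{-j-2}c_0\}$, and set
\[
\mu_j=\nu_1'+\nu_2'+\mu_{j-1}|_{\R^d\setminus(U\cup U')}.
\]
Every point of $\spt\mu_j$ within $\varrho$ of $Q_j$ lies in $\spt\nu_1'$, and every point of $\spt\mu_j$ within $\varrho$ of $Q_j'$ lies in $\spt\nu_2'$. So \eqref{induct} holds for any sufficiently small $r_j<\min\{\varrho,r_{j-1}/2\}$.

By \eqref{induct}, $\sup_j\|\mu_j\|_b<\infty$ and $c_0/2\le\E_1(\mu_j)^{1/2m}\le3c_0/2$. For positive measures on $K_0$, the second formula in \eqref{energy} shows that $\E_1^{1/2m}$ is comparable to the total mass. Hence a subsequence of $(\mu_j)$ converges weakly to a non-zero measure, which we normalise to a probability measure $\mu$. It is supported in $E=\bigcap_jK_j$ and has $\|\mu\|_b<\infty$. By (E3), $\fs\theta\mu\ge b\theta$ for $0<\theta\le1/(n+1)$.

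For any disjoint closed dyadic cubes $Q,Q'$, \eqref{induct} gives $\cH(D^2(E\cap Q,E\cap Q'))=0$. Countably many such sets cover $D^2(E,E)\setminus\{0\}$. Therefore $\hd D(\spt\mu)\le\hd D^2(E,E)\le\gamma<1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGK} J. Bourgain, A. A. Glibichuk and S. V. Konyagin, Estimates for the number of sums and products and for exponential sums in fields of prime order, \emph{J. London Math. Soc.} 73 (2006), 380--398.

\bibitem{Braun} H. Braun, Konvergenz verallgemeinerter Eisensteinscher Reihen, \emph{Math. Z.} 44 (1939), 387--397.

\bibitem{BIY} W. Burstein, A. Iosevich and A. Yavicoli, Falconer's conjecture through descent and chaining, arXiv:2611.14867.

\bibitem{CGKPTZ} D. Cheong, G. Ge, D. Koh, T. Pham, D. T. Tran and T. Zhang, Additive structures imply more distances in $\mathbb F_q^d$, arXiv:2510.26364.

\bibitem{Fal} K. J. Falconer, On the Hausdorff dimensions of distance sets, \emph{Mathematika} 32 (1985), 206--212.

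\bibitem{Fr} J. M. Fraser, The Fourier spectrum and sumset type problems, \emph{Math. Ann.} 390 (2024), 3891--3930.

\bibitem{FP} J. M. Fraser and T. Pham, On Fourier decay and the distance set problem, arXiv:2604.19486.

\bibitem{GMO} J. Griffin, J. Marklof and T. Osman, Limit laws for Siegel theta sums, arXiv:2611.34514.

\bibitem{Kah} J.-P. Kahane, \emph{Some Random Series of Functions}, 2nd ed., Cambridge University Press, 1985.

\bibitem{Kel} T. Keleti, A 1-dimensional subset of the reals that intersects each of its translates in at most a single point, \emph{Real Anal. Exchange} 24 (1998/99), 843--844.

\bibitem{KS} S. V. Konyagin and I. E. Shparlinski, \emph{Character Sums with Exponential Functions and their Applications}, Cambridge University Press, 1999.

\bibitem{Maass} H. Maass, \emph{Siegel's Modular Forms and Dirichlet Series}, Lecture Notes in Math. 216, Springer, 1971.

\bibitem{MW} J. Marklof and M. Welsh, Bounds for theta sums in higher rank I, arXiv:2108.01040.

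\bibitem{Mat87} P. Mattila, Spherical averages of Fourier transforms of measures with finite energy; dimension of intersections and distance sets, \emph{Mathematika} 34 (1987), 207--228.

\bibitem{Mat} P. Mattila, \emph{Fourier Analysis and Hausdorff Dimension}, Cambridge University Press, 2015.

\bibitem{OAI} OpenAI, The Falconer distance conjecture in all dimensions, preprint, 2026, \texttt{github.com/openai/math}.

\end{thebibliography}

\end{document}
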